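\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\para}[1]{\medskip\noindent$\bullet$ \emph{#1.}\ }

\title[Strong diamagnetism in convex corner domains]{Strong diamagnetism and the third critical field in convex domains with edges and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

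\begin{abstract}
We prove that the lowest eigenvalue of the Neumann Laplacian with constant magnetic field is strictly increasing for large fields on every convex corner domain of $\R^3$. The class contains all convex polyhedra, lenses, cylinders, cones and smooth bodies. The direction of the field is arbitrary, and nothing is assumed about the model operators on wedges and cones. It follows that such a sample has a single third critical field when the Ginzburg--Landau parameter is large. The main point is a bound on the Little--Parks oscillations caused by currents running around closed chains of edges.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The magnetic Laplacian on corner domains}\mbox{}

\para{Motivation from superconductivity}
Let $\Omega\subset\R^3$ be a bounded convex open set. For a real vector field $\ba$ we write
$$Q_{\ba}(v):=\int_\Omega|(\nabla-i\ba)v|^2,\qquad v\in H^1(\Omega).$$
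We fix $\bA(x):=(0,x_1,0)$, so that $\curl\bA=e_3$; other directions of the field are obtained by rotating $\Omega$. We denote by $\lambda(B)$ the lowest eigenvalue of the form $Q_{B\bA}$.

A superconductor of shape $\Omega$ in an applied field $He_3$ is described by the Ginzburg--Landau functional
\begin{equation}\label{GL}
\mathcal G(\psi,\ba):=Q_{\kappa H\bA+\ba}(\psi)-\kappa^2\int_\Omega|\psi|^2+\frac{\kappa^2}{2}\int_\Omega|\psi|^4+\int_{\R^3}|\curl\ba|^2 ,
\end{equation}
where $\psi\in H^1(\Omega)$ and $\ba\in\dot H^1(\R^3,\R^3)$ is divergence free. The normal state $(0,0)$ is linearly stable exactly when $\lambda(\kappa H)\geq\kappa^2$. One expects superconductivity to disappear, once and for all, at a value $H_{C_3}(\kappa)$ called the third critical field. For this to hold at all large $\kappa$, the function $\lambda$ has to be increasing for large $B$. This property is known as \emph{strong diamagnetism}, see \cite{FH10}.

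\para{Local energies}
We work with the corner domains of \cite{BDP}. Near each boundary point $x$, such a domain is smoothly diffeomorphic to its tangent cone $\Pi_x$, and this cone cuts the unit sphere along a smooth domain or a curvilinear polygon without cusps. The point $x$ lies on a face if $\Pi_x$ is a half-space, on an edge if $\Pi_x$ is a wedge, and it is a vertex otherwise.

For a constant field $\bb$ and an open convex set $K$, let $E(\bb,K)$ be the bottom of the spectrum of the magnetic Neumann Laplacian on $K$. Bonnaillie-No\"el, Dauge and Popoff \cite{BDP} proved that
\begin{equation}\label{asymp}
\lambda(B)=\cE B+O(B^{9/10}),\qquad\text{where}\quad \cE:=\inf_{x\in\overline\Omega}E(e_3,\Pi_x)>0 .
\end{equation}
Some face normal is not parallel to $e_3$, so $\cE<1$. For a smooth domain $\cE$ is the de Gennes constant $\Theta_0$, which satisfies $0.5901<\Theta_0<0.5902$ by \cite{Bo12}. Edges and vertices can make $\cE$ arbitrarily small.

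\subsection{Problematics and main results}\mbox{}

\para{Closed edges}
The expansion \eqref{asymp} cannot be differentiated. When the local energy is minimal along a closed curve, such as the rim of a lens, the ground state lives in a thin ring and feels the flux through it. One must then expect Little--Parks oscillations. They are invisible in \eqref{asymp}, but their slope is of order one, like $\cE$. Since $\cE$ may be small, it is not clear which of the two wins.

\para{Results}
We show that in a convex domain $\cE$ always wins. We denote by $\lambda'_+\leq\lambda'_-$ the right and left derivatives of $\lambda$.

\begin{theo}\label{T:main}
For every convex corner domain $\Omega\subset\R^3$,
$$\liminf_{B\to+\infty}\lambda'_+(B)\geq\frac{\cE}{200}.$$
In particular $\lambda$ is strictly increasing on some half-line $[B_0,+\infty)$.
\end{theo}

\begin{theo}\label{T:GL}
Let $\Omega\subset\R^3$ be a convex corner domain. For $\kappa$ large enough, the equation $\lambda(\kappa H)=\kappa^2$ has exactly one positive solution $H_{C_3}(\kappa)$, and $H_{C_3}(\kappa)=\kappa/\cE+O(\kappa^{4/5})$. If $0\leq H<H_{C_3}(\kappa)$, every minimizer of \eqref{GL} has $\psi\neq0$. If $H\geq H_{C_3}(\kappa)$, every critical point has $\psi=0$.
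\end{theo}

The core of the proof is the following estimate of the oscillations.

\begin{theo}\label{T:osc}
Let $\Omega$ be a convex corner domain with $\cE<\Theta_0$, and set
$$\Delta:=\limsup_{B\to+\infty}\ \max_{\pm}|\lambda'_\pm(B)-\cE| .$$
\begin{enumerate}
\item[(a)] We have $\Delta\leq\frac12(1-\cE^2)$.
\item[(b)] If $\cE<\frac5{12}$, then $\Delta\leq\cE/(2\Theta_0)$.
\item[(c)] If no closed curve is made of edges along which $E(e_3,\Pi_x)\equiv\cE$, then $\Delta=0$.
\end{enumerate}
\end{theo}

Part (b) rests on a geometric observation. If a wedge has low energy, the field makes a small angle with every plane that contains the edge and enters the wedge. In a convex body a closed edge bounds a cone whose tangent planes are of this kind, so little flux goes through it. The bound is useful because $\Theta_0>\frac12$. This argument needs control of the branching of the edges of minimal energy. We get it from a lower bound for obtuse sectors, which produces the number $\frac5{12}$. Part (a) gives monotonicity for $\cE>\sqrt2-1$, and $\sqrt2-1<\frac5{12}$.

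\begin{rem}
These theorems concern large fields. Monotonicity at all fields is not settled here. For convex bodies that are not corner domains we only obtain the inequality of Proposition \ref{P:bochner}.
\end{rem}

\subsection{State of the art}
In dimension two, strong diamagnetism was proved by Fournais and Helffer for all smooth bounded domains \cite{FH07}, and by Bonnaillie-No\"el and Fournais for curvilinear polygons whose corners carry bound states \cite{BF07}. Kachmar and Sundqvist have shown that every convex corner carries one \cite{KS}. For the disk, L\'ena and Sundqvist obtained monotonicity at all fields \cite{LS}. Monotonicity can fail on annuli and for variable fields \cite{FPS}.

In dimension three, the closest results are those of Fournais and Helffer \cite{FH09}, for smooth domains satisfying generic assumptions, and of Fournais and Persson \cite{FP} for the ball. Both rely on expansions of $\lambda$ beyond the leading term.

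In the presence of edges, previous works deal with the size of the eigenvalues. Pan studied the cuboid \cite{Pan}, and Popoff and Raymond studied a lens under non-degeneracy assumptions \cite{PR}. Popoff analysed the model operator on a general wedge \cite{Po}; that work is our starting point, and it is an ingredient of \eqref{asymp}. We know of no monotonicity theorem for a general class of three-dimensional domains with edges. Our proof uses no expansion beyond \eqref{asymp}. It does not need to know whether a wedge or a cone has a bound state, nor where the band functions are minimal.

\subsection{Organization of the article}
Section \ref{S:model} contains the estimates on model operators. In Section \ref{S:current} we bound the current of a ground state and treat large values of $\cE$. Section \ref{S:edges} provides the localization tools. Theorem \ref{T:osc} is proved in Section \ref{S:low}, Theorem \ref{T:main} in Section \ref{S:mid}, and Theorem \ref{T:GL} in Section \ref{S:GL}.

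\section{Model problems}\label{S:model}

\subsection{Known results}
A vector or a plane is called horizontal when it is orthogonal to $e_3$, and we write $y_\perp:=(y_1,y_2,0)$. On a cone, $E(\bb,\cdot)$ is homogeneous of degree one in $\bb$, and $E(\bb,\R^3)=|\bb|$. The energy of a half-space $\Pi$ is at most $|\bb|$ and depends continuously on its unit normal $n$. It satisfies, by \cite[Section 3.4]{HM},
\begin{equation}\label{HM}
E(e_3,\Pi)^2\geq\Theta_0^2+(1-\Theta_0^2)n_3^2 .
\end{equation}
All our wedges have an opening in $(0,\pi)$. We use the two main results of \cite{Po}.
\begin{enumerate}
\item[(W1)] If $W$ is the intersection of the half-spaces $\Pi^+$ and $\Pi^-$, then $E(\bb,W)\leq E(\bb,\Pi^\pm)$.
\item[(W2)] $E(\bb,W)$ is continuous with respect to the field and the opening.
\end{enumerate}

\subsection{Dependence on the field}

\begin{lem}\label{L:tilt}
Let $W$ be a wedge and $\tau$ a unit vector along its edge. For $\delta\geq0$,
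$$E\big(e_3+\delta(e_3-\tau_3\tau),W\big)\geq(1+\delta|\tau_\perp|^2)\,E(e_3,W).$$
\end{lem}

\begin{proof}
We may assume $\tau_\perp\neq0$. Choose orthonormal coordinates in which $W=S\times\R$ and $e_3-\tau_3\tau$ points along the negative $y_2$-axis. For $|b|<1$, the potential $(0,by_1,\sqrt{1-b^2}\,y_1)$ generates the unit field $(0,-\sqrt{1-b^2},b)$. Take the Fourier transform in $y_3$, call the dual variable $\sqrt{1-b^2}\,k$, and conjugate by $e^{ibky_2}$. The energy becomes the infimum, over $k\in\R$ and normalized $v\in C_c^\infty(\overline S)$, of
$$\int_S|\nabla v|^2+(y_1-k)^2|v|^2-2b\,(y_1-k)\Im(\bar v\,\partial_2v).$$
This infimum is concave in $b$, and it is even because $v$ can be replaced by $\bar v$. Hence it is non-increasing in $|b|$.

The field $\bb:=e_3+\delta(e_3-\tau_3\tau)$, once normalized, has a value of $|b|$ at most that of $e_3$. So $E(\bb,W)\geq|\bb|\,E(e_3,W)$. Finally $|\bb|\geq\bb\cdot e_3=1+\delta|\tau_\perp|^2$.
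\end{proof}

\begin{lem}\label{L:half}
Let $\Pi$ be a half-space with unit normal $n$, and let $p:=|n_\perp|>0$. For $\gamma\geq1$,
$$E\big(n_3n+\gamma(e_3-n_3n),\Pi\big)\geq\gamma^{-1}E(e_3,\Pi)+(\gamma-\gamma^{-1})\,\Theta_0\,p .$$
\end{lem}

\begin{proof}
Let $e(p,\nu)$ be the energy for a field with tangential component of length $p$ and normal component $\nu$. For $\nu\neq0$, a Fourier transform and a dilation show that $e(p,\nu)$ is the bottom of the Neumann spectrum of $-\partial_t^2-\nu^2\partial_y^2+(pt-y)^2$ on $\{t>0\}$. Since $-\partial_t^2+(pt-y)^2\geq\Theta_0p$, we get
$$e(p,\nu/\gamma)\geq\gamma^{-2}e(p,\nu)+(1-\gamma^{-2})\Theta_0p .$$
For $\nu=0$ this is an equality. It remains to use $e(\gamma p,\nu)=\gamma\,e(p,\nu/\gamma)$.
\end{proof}

\subsection{Lower bounds on sectors and wedges}
The bound $\Theta_0\alpha/\pi$ of \cite{Bo05} for a sector of opening $\alpha$ is too weak for our purpose. To improve it we integrate the curl of the current against a function of the distance to the boundary. This device is familiar in surface superconductivity, see \cite{CR}.

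\begin{prop}\label{P:sector}
On a planar sector $S$ of opening $\alpha\in[\frac\pi2,\pi]$, the Neumann Laplacian with unit magnetic field is bounded below by $\frac5{12}$.
\end{prop}

\begin{proof}
Let $D$ be the magnetic gradient, let $v\in C_c^\infty(\overline S)$, and put $\rho:=|v|^2$ and $j:=\Im(\bar vDv)$. Let $t$ be the distance to $\partial S$, and let $e$ be the unit vector along the nearest side, pointing away from the vertex. We set
$$c(t):=\min\big(\tfrac34t,\tfrac23\big),\qquad k(t):=\tfrac34c-\tfrac8{15}c^2\geq0,\qquad Y:=k(t)(\nabla t+e).$$
Both $c$ and $Y$ vanish on $\partial S$. On either side of the bisector, the component of $Y$ pointing away from it is $k(\sin\frac\alpha2-\cos\frac\alpha2)\geq0$. Therefore
\begin{equation}\label{null}
\int_S\curl(cj)=0,\qquad\int_S(k'\rho+Y\cdot\nabla\rho)\leq0 .
\end{equation}

We have $Dv=0$ almost everywhere on $\{v=0\}$. Elsewhere write $Dv=(X+iV)v$ with real vectors $X$ and $V$. Use the direct orthonormal frame whose second vector is $\nabla t$; its first vector is $\pm e$. Then $j=\rho V$, $\nabla\rho=2\rho X$ and $\curl j=\rho\,(2X_1V_2-2X_2V_1-1)$. By \eqref{null},
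$$\int_S|Dv|^2\geq\int_S\rho\Big(|X|^2+|V|^2+c-2c(X_1V_2-X_2V_1)+c'V_1+k'+2k(X_2\pm X_1)\Big).$$
Minimizing first in $V$ and then in $X$, we bound the bracket below by
$$U:=c-\frac{c'^2}{4}+k'-\frac{(k-cc'/2)^2+k^2}{1-c^2}.$$
Where $c<\frac23$ we find
$$U=\frac{27}{64}+\frac{c\,(1-G(c))}{5(1-c^2)},\qquad G(c):=\frac{225}{64}c-5c^2+\frac{128}{45}c^3 .$$
The discriminant of $G'$ is $-20$, so $G$ is increasing, and $G(\frac23)<0.97$. Thus $U\geq\frac{27}{64}>\frac5{12}$. Where $c=\frac23$ we have $k=\frac{71}{270}$ and $U=\frac23-\frac{5041}{20250}>\frac5{12}$.
\end{proof}

\begin{lem}\label{L:slice}
Let $W$ be a wedge with edge $\R\tau$, where $|\tau|=1$.
\begin{enumerate}
\item[(a)] For all $y\in\overline W$ we have $\Theta_0\,|e_3\cdot(\tau\times y)|\leq E(e_3,W)\,|\tau\times y|$.
\item[(b)] If $\tau_3\neq0$ and $E(e_3,W)<\frac5{12}$, the horizontal sections of $W$ are sectors of opening less than $\frac\pi2$.
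\end{enumerate}
\end{lem}

\begin{proof}
For (a) we may assume $\tau\times y\neq0$. Let $N$ be the corresponding unit vector. Each plane orthogonal to $N$ that meets $W$ does so along a half-plane, on which the field has strength $|N_3|$. Dropping the derivative along $N$ gives $E(e_3,W)\geq\Theta_0|N_3|$. For (b), drop the derivative along $e_3$ and apply Proposition \ref{P:sector}.
\end{proof}

\begin{lem}\label{L:branch}
Let $\mathcal C\subset\R^3$ be a closed convex cone containing no line. Suppose that it has three distinct boundary rays along which its tangent cones are wedges $W$ with $E(e_3,W)<\frac5{12}$. Then $\mathcal C\setminus\{0\}$ lies in $\{y_3>0\}$ or in $\{y_3<0\}$.
\end{lem}

\begin{proof}
Otherwise $\mathcal C$ contains a non-zero horizontal vector. The section $\mathcal C\cap\{y_3=1\}$ is then empty or unbounded, so its exterior angles add up to at most $\pi$. By Lemma \ref{L:slice}(b), each of the three rays that points upward gives a corner of this section with exterior angle greater than $\frac\pi2$. So at most one ray points upward, and likewise at most one points downward.

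One of the rays is therefore horizontal. By Lemma \ref{L:slice}(a), the closure of its wedge meets $\{y_3=0\}$ only along its edge. This closure contains $\mathcal C$. Hence $\mathcal C$ has no other horizontal ray, and it lies on one side of $\{y_3=0\}$. This leaves room for only two of the three rays.
\end{proof}

\section{The current of a ground state}\label{S:current}

\subsection{Basic identities}
From now on $D:=\nabla-iB\bA$, the function $u$ is a normalized ground state, and
$$\rho:=|u|^2,\qquad j:=\Im(\bar uDu),\qquad q(v):=Q_{B\bA}(v)-\lambda(B)\|v\|^2\geq0 .$$
The associated sesquilinear form $q(\cdot,\cdot)$ is antilinear in its first argument, and $q(u,\cdot)=0$. We identify vector fields with $1$-forms. For a bounded field $\ba$ and real Lipschitz functions $f,g$ we put
$$M(\ba):=-2\int_\Omega\ba\cdot j,\qquad T(f,g):=M(f\,dg),\qquad m:=M(\bA)=T(x_1,x_2).$$
By analytic perturbation theory \cite{Kato}, each of $\lambda'_\pm(B)$ equals $m$ for a suitable ground state. So it suffices to estimate $m$ for an arbitrary ground state.

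\begin{lem}\label{L:basic}
Let $f,g,\chi$ be real Lipschitz functions, $\ba$ a bounded field and $\delta\in\R$. Then $M(df)=0$, the form $T$ is antisymmetric, and
\begin{gather}
|T(f,g)|\leq\|u\nabla f\|\,\|u\nabla g\|\leq\frac12\int_\Omega\big(|\nabla f|^2+|\nabla g|^2\big)\rho,\label{stab}\\
Q_{B\bA+\delta\ba}(\chi u)=\lambda(B)\|\chi u\|^2+\|u\nabla\chi\|^2+\delta M(\chi^2\ba)+\delta^2\|\chi\ba u\|^2 .\label{resp}
\end{gather}
\end{lem}

\begin{proof}
The imaginary part of $q(u,fu)=0$ gives $M(df)=0$. Applied to $fg$, this gives the antisymmetry. For $\phi=f+ig$, subtract $\Re q(u,|\phi|^2u)=0$ from $q(\phi u)$:
$$0\leq q(\phi u)=\|u\nabla f\|^2+\|u\nabla g\|^2-2T(f,g).$$
Replacing $g$ by its real multiples yields \eqref{stab}. The case $g=0$ and an expansion of the square yield \eqref{resp}.
\end{proof}

Through \eqref{resp}, a lower bound on a perturbed energy becomes a bound on a derivative. This idea is due to Fournais and Helffer \cite{FH07,FH09}. Inequality \eqref{stab} will control the part of $m$ that it cannot reach.

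\subsection{An inequality valid at all fields}
We now use derivatives of $u$ as test functions, as is classical in stability problems on convex domains, see for instance \cite{JS}.

\begin{prop}\label{P:bochner}
For every bounded convex open set $\Omega\subset\R^3$ and every $B>0$,
$$\lambda'_+(B)\geq\frac{2\lambda(B)}B-\sqrt{3/2}.$$
\end{prop}

\begin{proof}
The statement means that $(\lambda(B)-\sqrt{3/2}\,B)/B^2$ is non-decreasing. The eigenvalue is continuous under Hausdorff convergence of convex bodies, so we may assume that $\Omega$ is smooth. By scaling we may take $B=1$.

Let $\omega$ be the matrix whose only non-zero entries are $\omega_{12}=-\omega_{21}=1$, so that $[D_k,D_l]=-i\omega_{kl}$. We sum over repeated indices and set $J:=2\Im\int\overline{D_1u}\,D_2u$. We have $(-D_kD_k-\lambda)D_lu=2i\omega_{kl}D_ku$. Hence, with $n$ the outward normal,
$$\sum_lq(D_lu)=2J+\Re\int_{\partial\Omega}\overline{D_lu}\;n_kD_lD_ku-\int_{\partial\Omega}\omega_{kl}n_kj_l .$$
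Differentiating $n\cdot Du=0$ along the boundary shows that the middle term is $-\int_{\partial\Omega}\partial_ln_k\,\overline{D_lu}\,D_ku$. It is non-positive by convexity. The last integral equals $\int_\Omega(\partial_1j_2-\partial_2j_1)=J-1$. Thus
$$\sum_lq(D_lu)\leq1+J .$$
From $q(u,x_kw)=0$ we get $q(x_ku,w)=\int(\bar uD_kw-\overline{D_ku}\,w)$. This gives
\begin{align*}
q(x_ku,D_ku)&=-2\lambda, & \omega_{kl}\,q(x_ku,D_lu)&=-i(1+J),\\
q(x_1u)=q(x_2u)=q(x_3u)&=1, & \omega_{kl}\,q(x_ku,x_lu)&=2im .
\end{align*}
For $\beta>0$ let $v_l:=D_lu+\beta x_lu+\frac i2\omega_{kl}x_ku$. When we expand, the terms in $1+J$ cancel:
$$0\leq\sum_lq(v_l)\leq-4\beta\lambda+3\beta^2+\tfrac12+2\beta m .$$
We conclude by taking $\beta=1/\sqrt6$.
\end{proof}

\section{From the domain to its edges}\label{S:edges}

In Sections \ref{S:edges} to \ref{S:mid}, $\Omega$ is a convex corner domain, $B$ tends to $+\infty$ along a sequence, and a ground state $u$ is chosen for each $B$. Constants $C$ do not depend on $B$.

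\subsection{Geometry and limit models}
Let $\Sigma$ be the union of the edges and vertices. We mark a point on each edge that is a closed curve without a vertex, and we call \emph{nodes} the vertices and the marked points. Then $\Sigma$ is a finite graph. Its edges are open arcs, smooth up to their ends, and the ends meeting at a node have distinct tangent half-lines. On an oriented edge, $s$ denotes arclength and $\tau$ the unit tangent. The wedge $\Pi_x$ varies continuously along an edge. At a vertex $p$ it converges to the tangent wedge of $\Pi_p$ along the corresponding ray. We put
$$d(x):=\min(1,\dist(x,\Sigma)),\qquad t(x):=\dist(x,\partial\Omega),$$
with $d=1$ if $\Sigma$ is empty.

In a ball of radius proportional to $d(x)$ around a face point $x$, the boundary is a graph with second derivatives $O(1/d(x))$. Indeed this holds on cones by homogeneity, and it is preserved by diffeomorphisms. So there is $c_0>0$ such that $t$ is smooth on $\Omega\cap\{t<c_0d\}$, where
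\begin{equation}\label{normal}
n:=-\nabla t\quad\text{satisfies}\quad|\nabla n|\leq C/d .
\end{equation}

Let $F_B\subset\overline\Omega$ be closed sets and let $\bA_B$ be vector fields. Assume that for each $L$ the Jacobian of $\bA_B$ is bounded, and has oscillation tending to zero, on $\Omega\cap\{|\cdot-x|\leq LB^{-1/2}\}$, uniformly for $x\in F_B$. A \emph{limit model} is a pair $(\bb,K)$ such that, along a subsequence and for some points $x_B\in F_B$,
$$\curl\bA_B(x_B)\to\bb,\qquad \sqrt B\,(\Omega-x_B)\to K\quad\text{locally in the Hausdorff sense}.$$

\begin{lem}\label{L:model}
If $E(\bb,K)\geq e$ for every limit model, then $Q_{B\bA_B}(v)\geq(e-o(1))B\|v\|^2$, uniformly for $v\in H^1(\Omega)$ supported in $F_B$.
\end{lem}

\begin{proof}
Suppose that along a subsequence some $v$ has Rayleigh quotient at most $(e-2\epsilon)B$. Apply the IMS formula at scale $LB^{-1/2}$, with $L$ large and fixed. One of the pieces has quotient at most $(e-\epsilon)B$. Take $x_B$ in its support, rescale around $x_B$, remove the constant $\bA_B(x_B)$ by a change of gauge, and normalize.

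We obtain functions with uniformly bounded supports and $H^1$ norms on $K_B:=\sqrt B(\Omega-x_B)$. After extraction, $K_B$ converges to some $K$ and the rescaled potentials converge locally uniformly to a linear potential. The convex sets $K_B$ contain $\Omega-x_B$, so they are uniformly Lipschitz in every fixed large ball. The functions therefore extend to a bounded sequence in $H^1(\R^3)$. By Rellich's theorem and weak lower semicontinuity, a limit has norm $1$ in $L^2(K)$ and energy at most $e-\epsilon$. This is a contradiction.
\end{proof}

We shall meet two situations.
\begin{enumerate}
\item[(K1)] If $\sqrt B\,d(x_B)\to\infty$, then either $K=\R^3$, or $\sqrt B\,t(x_B)$ is bounded and $K$ is a half-space with normal $\lim n(x_B)$.
\item[(K2)] If $x_B$ tends to a point $x$ of an edge, then $K$ is $\R^3$, or a translate of $\Pi_x$ or of one of its two half-spaces. By (W1), $E(\bb,K)\geq E(\bb,\Pi_x)$.
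\end{enumerate}

\subsection{A gauge adapted to the edges}
Put $\epsilon_B:=(\log B)^{-1/2}$. Since $\int\rho=1$, the pigeonhole principle provides $r=r(B)$ with
\begin{equation}\label{shell}
B^{-0.47}\leq r\leq B^{-0.46},\qquad\int_{\{r\leq d\leq4r\}}\rho\leq C\epsilon_B^2 .
\end{equation}

For large $B$ there is a locally Lipschitz map $P:\{d<5r\}\to\Sigma$ such that
\begin{equation}\label{retr}
|x-P(x)|\leq Cr,\qquad|\nabla P|\leq\tfrac{21}{20}\quad\text{(Hilbert--Schmidt norm)},
\end{equation}
and such that $P$ is the nearest point projection at distance more than $Cr$ from the nodes. To construct it, fix $L$ large. Outside the balls of radius $Lr$ around the nodes, the set $\{d<5r\}$ consists of disjoint tubes around the edges. There the nearest point projection has gradient of norm $1+O(r)$. Compose it with a piecewise affine map of each closed edge onto itself that collapses the end arcs of length $2Lr$, has slope at most $1.04$, and is the identity at distance more than $Cr$ from the ends. Send each ball to its node.

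Let $\chi$ be a cut-off function of $d/r$, equal to $1$ for $d\leq r$ and to $0$ for $d\geq2r$. We define
$$\xi:=x-P(x),\qquad\ba^\Sigma:=\xi_1\,dx_2-\xi_2\,dP_1 .$$
Then $|\ba^\Sigma|\leq Cr$ and
\begin{equation}\label{split}
\bA=\ba^\Sigma+d(P_1\xi_2)+P^*\bA,\qquad\text{where}\quad P^*\bA=P_1\,dP_2 .
\end{equation}
The form $P^*\bA$ carries no magnetic field. It only records the fluxes through the cycles of $\Sigma$.

\begin{lem}\label{L:edge}
We have $M(\chi^2\ba^\Sigma)=\cE\|\chi u\|^2+o(1)$.
\end{lem}

\begin{proof}
Fix a finite Lipschitz partition $\sum\zeta_k^2=1$ on $\Sigma$, each $\zeta_k$ being supported in a relatively open tree. On a tree $\bA$ has a primitive, so $P^*\bA$ is exact near the support of $\chi\,\zeta_k\circ P$. By \eqref{split}, $B\bA+\delta\ba^\Sigma$ is gauge equivalent there to $(B+\delta)\bA$. The IMS formula gives
$$Q_{B\bA+\delta\ba^\Sigma}(\chi u)\geq(\lambda(B+\delta)-C)\|\chi u\|^2 .$$
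For $|\delta|\leq B/2$ we deduce from \eqref{resp}, \eqref{asymp} and \eqref{shell} that
$$\delta\big(M(\chi^2\ba^\Sigma)-\cE\|\chi u\|^2\big)\geq-C\big(B^{9/10}+\epsilon_B^2r^{-2}+\delta^2r^2\big).$$
Take $\delta=\pm\epsilon_Br^{-2}$. Then $\epsilon_BB^{0.92}\leq|\delta|\leq B^{0.94}$, and the right-hand side is $o(|\delta|)$.
\end{proof}

\section{Energies below the de Gennes constant}\label{S:low}

Throughout this section we assume $\cE<\Theta_0$.

\subsection{The limit current}

\begin{lem}\label{L:decay}
We have $\int_\Omega d^2\rho\leq C/B$ and $\int_{\{d\geq r\}}(\rho+|j|)=O(B^{-\infty})$.
\end{lem}

\begin{proof}
There are $R,c>0$ such that, for large $B$, $q(v)\geq cB\|v\|^2$ for all $v$ supported in $\{d\geq RB^{-1/2}\}$. Otherwise, letting $R\to\infty$ along a subsequence, we would contradict Lemma \ref{L:model}, (K1) and \eqref{HM}.

By \eqref{resp}, $cB\|\zeta u\|^2\leq\|u\nabla\zeta\|^2$ for real Lipschitz $\zeta$ with such a support. The choice $\zeta=(d-RB^{-1/2})_+$ gives the first claim. For fixed $\frac12\leq\alpha<\beta\leq1$, a cut-off gives
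$$\int_{\{d\geq\beta r\}}\rho\leq\frac{C_{\alpha,\beta}}{Br^2}\int_{\{d\geq\alpha r\}}\rho .$$
Since $Br^2\geq B^{0.06}$, iteration proves the second claim for $\rho$. For $j$ we use the Cauchy--Schwarz inequality and $\|Du\|^2=O(B)$.
\end{proof}

All terms involving $1-\chi$ or $\nabla\chi$ are thus negligible. After extraction, the image of $\chi^2\rho\,dx$ under $P$ converges weakly to a probability measure $\mu$ on $\Sigma$. Let $\Gamma$ be the subgraph formed by the edges contained in $\supp\mu$, together with their ends.

We call a function on $\Sigma$ or $\Gamma$ \emph{admissible} if it is continuous, and $C^1$ with bounded derivative on each edge. For a $1$-form $\theta$ on $\Sigma$, bounded and continuous on each edge, we set $N_B(\theta):=M(\chi^2P^*\theta)$.

\begin{prop}\label{P:limit}
After a further extraction, there are real numbers $I_e$, indexed by the oriented edges of $\Gamma$, such that
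$$N_B(\theta)\to N(\theta):=\sum_{e\subset\Gamma}I_e\int_e\theta$$
for all $\theta$. We have $N(dF)=0$ for admissible $F$, that is, the $I_e$ obey Kirchhoff's law. Moreover $E(e_3,\Pi_x)=\cE$ on the edges of $\Gamma$, and
\begin{equation}\label{slope}
m\to\cE+N(\bA).
\end{equation}
\end{prop}

\begin{proof}
For admissible $F$ we have $N_B(dF)=-M(F\circ P\;d\chi^2)\to0$. On each edge $e$ of $\Sigma$ choose $f_e,g_e\in C_c^\infty(e)$ with $\int_ef_e\,dg_e=1$. If $e$ is not in $\Gamma$, choose them supported away from $\supp\mu$. Now
$$N_B(f_e\,dg_e)=T(\chi\,f_e\circ P,\chi\,g_e\circ P)+o(1).$$
By \eqref{stab} this is bounded, and it tends to $0$ if $e$ is not in $\Gamma$. Let $I_e$ be its limit along a subsequence. Since $\theta-\sum_e(\int_e\theta)f_e\,dg_e$ is exact, the convergence of $N_B$ follows. Formula \eqref{slope} is a consequence of \eqref{split} and Lemmas \ref{L:edge} and \ref{L:decay}.

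Finally suppose that $E(e_3,\Pi_x)>\cE$ at a point $x$ of an edge. By (W2), this holds with a uniform gap on the support of some $\zeta\in C_c^\infty(e)$ with $\zeta(x)=1$. The function $v:=\chi\,(\zeta\circ P)u$ has $q(v)=O(1)$ by \eqref{resp}, whereas $q(v)\geq cB\|v\|^2$ by Lemma \ref{L:model} and (K2). Thus $\int\zeta^2d\mu=0$ and $x\notin\supp\mu$.
\end{proof}

\subsection{A stability inequality on the graph}

\begin{prop}\label{P:graph}
For every admissible function $\phi=f+ig$ on $\Gamma$,
\begin{equation}\label{graph}
|N(f\,dg)|\leq\frac12\sum_{e\subset\Gamma}\int_e\big(1-\cE^2|\tau_\perp|^2\big)|\phi'|^2\,d\mu .
\end{equation}
\end{prop}

\begin{proof}
Extend $\phi$ to $\Sigma$ in such a way that, on the edges outside $\Gamma$, its derivative is supported away from $\supp\mu$. On each edge, $\phi'$ is a bounded pointwise limit of functions of $C_c^\infty(e)$ with the same integral. By dominated convergence we may therefore assume that $\phi$ is smooth on the edges and constant near the nodes. Since $g$ can be replaced by $-g$, it is enough to bound $N(f\,dg)$ from below.

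Functions on $\Sigma$ are extended to $\{d<5r\}$ by composition with $P$. Near a compact part of an edge, $P$ is the nearest point projection for large $B$, and we define
$$\ell:=(e_3\times\tau)\cdot\xi,\qquad\ba^\perp:=-\ell\,ds .$$
This field is smooth, it does not depend on $B$, and $|\ba^\perp|\leq Cd$. On the edge, $\curl\ba^\perp=\tau\times(e_3\times\tau)=e_3-\tau_3\tau$.

\smallskip
\noindent{\sc Response to $\ba^\perp$.}
Let $\zeta\in C_c^\infty(e)$ be real, let $\omega_\zeta:=\min_{\supp\zeta}|\tau_\perp|^2$, and fix $\delta>0$. By (K2) and Lemma \ref{L:tilt}, the limit models of $\bA+\delta\ba^\perp$ on $\supp(\chi\zeta)$ have energy at least $(1+\delta\omega_\zeta)\cE$. We combine Lemma \ref{L:model}, Lemma \ref{L:decay} and \eqref{resp}, used with $\delta B$ in place of $\delta$:
$$M(\chi^2\zeta^2\ba^\perp)\geq\cE\omega_\zeta\|\chi\zeta u\|^2-C\delta-o(1).$$
Now let $B\to\infty$ and then $\delta\to0$. The function $|\phi'|^2$ is a finite sum of such squares $\zeta^2$ with arbitrarily small supports. Hence
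\begin{equation}\label{gain}
\liminf M\big(\chi^2|\phi'|^2\ba^\perp\big)\geq\cE\int|\tau_\perp|^2|\phi'|^2\,d\mu .
\end{equation}

\smallskip
\noindent{\sc Corrected test functions.}
Let $F:=\chi\,(f+\cE g'\ell)$ and $G:=\chi\,(g-\cE f'\ell)$. By antisymmetry,
$$T(\chi g'\ell,\chi f'\ell)=\tfrac12M\big(\chi^2\ell^2(g'\,df'-f'\,dg')\big)=O(\sqrt B\,r^2)=o(1).$$
Expanding, and using antisymmetry once more, we obtain
$$T(F,G)=N_B(f\,dg)-\cE\,M\big(\chi^2|\phi'|^2\ba^\perp\big)+o(1).$$
On the edge, $\nabla s=\tau$ and $\nabla\ell=e_3\times\tau$ are orthogonal. So on $\{d\leq r\}$ we have
$$|\nabla F|^2+|\nabla G|^2=(1+\cE^2|\tau_\perp|^2)|\phi'|^2+O(r).$$
From \eqref{stab} and \eqref{gain} we conclude that
$$N(f\,dg)\geq-\frac12\int(1+\cE^2|\tau_\perp|^2)|\phi'|^2d\mu+\cE^2\int|\tau_\perp|^2|\phi'|^2d\mu .\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{T:osc}}
The sequence of fields and the ground states were arbitrary. By \eqref{slope} it is enough to bound $|N(\bA)|$.

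\smallskip
\noindent{\sc Part} (c). Here $\Gamma$ has no cycle, so Kirchhoff's law gives $N=0$.

\smallskip
\noindent{\sc Part} (a). Take $\phi=x_1+ix_2$ in \eqref{graph}. Then $f\,dg=\bA$ and $|\phi'|=|\tau_\perp|$. As $\cE^2<\frac12$, we have $(1-\cE^2y)y\leq1-\cE^2$ for $0\leq y\leq1$, and the bound follows.

\smallskip
\noindent{\sc Part} (b). Let $p_-$ and $p_+$ be points of $\overline\Omega$ at which $x_3$ is minimal and maximal. Consider a node $p$ of degree at least $3$ in $\Gamma$. It is a vertex, so the convex cone $\overline{\Pi_p}$ contains no line. By Proposition \ref{P:limit} and (W2), Lemma \ref{L:branch} applies to this cone. Since $\overline\Omega\subset p+\overline{\Pi_p}$, we get $p=p_-$ or $p=p_+$.

Cutting $\Gamma$ at $p_\pm$ thus decomposes it into pieces $\gamma$ of three kinds:
\begin{enumerate}
\item[(i)] simple paths joining $p_-$ and $p_+$;
\item[(ii)] simple loops, which contain one of $p_\pm$ or are components of $\Gamma$;
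\item[(iii)] paths with a free end.
\end{enumerate}
By Kirchhoff's law each piece carries a constant current $I_\gamma$, which is zero in case (iii). We orient the pieces so that $I_\gamma\geq0$. In cases (i) and (ii) we choose an apex $y_\gamma\in\gamma$. In case (i) it is $p_-$. In case (ii) it is whichever of $p_\pm$ lies on the loop, or else any node of the loop.

We now unroll on the plane the cone with apex $y_\gamma$ over $\gamma$. Set $\phi(p_-):=0$ and $\phi(p_+):=|p_+-p_-|$, and let $\phi$ vanish at the other apexes. On a piece of kind (i) or (ii) define
$$\phi(x):=\phi(y_\gamma)+|x-y_\gamma|\,e^{i\vartheta(x)},\qquad\frac{d\vartheta}{ds}=\frac{|\tau\times(x-y_\gamma)|}{|x-y_\gamma|^2},$$
with $\vartheta(p_+)=0$ in case (i). Here $d\vartheta/ds$ is bounded, because the edges are smooth up to their ends. On pieces of kind (iii) we take $\phi$ constant. Then $\phi=f+ig$ is admissible and $|\phi'|\leq1$.

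The form $f\,dg$ differs from $\frac12\Im(\bar\phi\,d\phi)$ by an exact form. The constant $\phi(y_\gamma)$ is zero in case (i), and it does not contribute on a loop. So \eqref{graph} gives
\begin{equation}\label{area}
\sum_\gamma\frac{I_\gamma}2\int_\gamma|\tau\times(x-y_\gamma)|\,ds=N(f\,dg)\leq\frac12 .
\end{equation}

For every $y$, the field $\bA$ differs from $\frac12e_3\times(x-y)$ by a gradient. We use this first with $y=p_-$ on all of $\Gamma$, and then with $y=y_\gamma$ on each loop:
$$N(\bA)=\sum_\gamma\frac{I_\gamma}2\int_\gamma e_3\cdot\big((x-y_\gamma)\times\tau\big)\,ds .$$
By convexity $y_\gamma-x\in\overline{\Pi_x}$, and $E(e_3,\Pi_x)=\cE$ on the edges of $\Gamma$. By Lemma \ref{L:slice}(a), the integrand is at most $(\cE/\Theta_0)\,|\tau\times(x-y_\gamma)|$ in absolute value. With \eqref{area} we obtain $|N(\bA)|\leq\cE/(2\Theta_0)$.\qed

\section{Energies close to the de Gennes constant}\label{S:mid}

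\subsection{Competition between faces and edges}
When $\cE\geq\Theta_0$, the ground state may live on the faces and on the edges at the same time. We apply \eqref{stab} to a map that projects a thin tube onto $\Sigma$ and a thinner layer onto the faces.

\begin{prop}\label{P:mid}
If $\Theta_0\leq\cE\leq0.615$, then $\liminf m\geq\frac1{40}$.
\end{prop}

\begin{proof}
Let $h:=B^{-0.49}$. Then $h^{-2}=o(B)$, $h=o(r)$ and $\sqrt B\,h^2/r=o(1)$. Let $\eta$ be a product of cut-off functions of $d/r$, $t/h$ and $n_3$ such that
\begin{gather*}
\eta=1\ \text{ on }\ \mathcal F:=\{d\geq4r,\ t\leq h,\ |n_3|\leq0.24\},\\
\supp\eta\subset\{d\geq3r,\ t\leq2h,\ |n_3|\leq\tfrac14\}.
\end{gather*}
By \eqref{normal}, $|\nabla\eta|\leq C/h$. On $\supp\eta$, the function $p:=|n_\perp|$ satisfies $p^2\geq\frac{15}{16}$.

\smallskip
\noindent{\sc Localization.}
In the same way we construct $\zeta$ with $|\nabla\zeta|\leq C/h$, equal to $1$ on $\{d\geq4r\}\setminus\mathcal F$, and supported where $d\geq3r$ and either $t\geq h/2$ or $|n_3|\geq0.23$. By (K1) and \eqref{HM}, the limit models of $\bA$ on $\supp\zeta$ have energy at least $0.618$. Lemma \ref{L:model} and \eqref{resp} give $\|\zeta u\|^2\leq C/(Bh^2)\to0$. Together with \eqref{shell}, this shows that
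\begin{equation}\label{mass}
\int_{\{d\leq r\}\cup\mathcal F}\rho\to1 .
\end{equation}
Moreover $tu\in H^1_0(\Omega)$, so $Q_{B\bA}(tu)\geq B\|tu\|^2$. Then \eqref{resp} gives $\|tu\|^2\leq C/B$.

\smallskip
\noindent{\sc Response of the faces.}
Near $\supp\eta$ we define
$$w:=n_\perp/p^2,\qquad\xi^F:=-tw,\qquad\ba^F:=\xi^F_1dx_2-\xi_2^Fdx_1=-t\,e_3\times w .$$
By \eqref{normal}, $\partial_k\xi^F_l=w_ln_k+O(h/r)$ and $\curl\ba^F=(e_3-n_3n)/p^2+O(h/r)$.

Fix $\delta\in(0,1)$. A limit of tangent half-spaces has energy at least $\cE$ for the field $e_3$. By (K1) and Lemma \ref{L:half}, with $\gamma=1+\delta/p^2$, each limit model of $\bA+\delta\ba^F$ on $\supp\eta$ has energy at least
$$\cE+\delta\,\frac{2\Theta_0p-\cE}{p^2}-C\delta^2$$
for some $p\in[0.968,1]$. On this interval $(1.18p-0.615)/p^2\geq0.56$. We apply Lemma \ref{L:model} and \eqref{resp}, with $\delta B$ in place of $\delta$, and use $\|\eta\ba^Fu\|^2\leq C/B$. Letting $B\to\infty$ and then $\delta\to0$, we get
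\begin{equation}\label{face}
M(\eta^2\ba^F)\geq0.56\,\|\eta u\|^2-o(1).
\end{equation}

\smallskip
\noindent{\sc Decomposition of $m$.}
Let $\Xi:=\chi^2\xi+\eta^2\xi^F$ and $\Phi:=x-\Xi$. These maps are Lipschitz uniformly in $B$, and the two terms of $\Xi$ have disjoint supports. By antisymmetry,
\begin{equation}\label{decomp}
m=M(\Xi_1dx_2-\Xi_2\,d\Phi_1)+T(\Phi_1,\Phi_2).
\end{equation}
On $\supp\chi$ we have $\Phi_1=P_1+(1-\chi^2)\xi_1$. The contribution of this set to the first term of \eqref{decomp} is therefore
$$M(\chi^2\ba^\Sigma)-T\big(\chi^2\xi_2,\tilde\chi(1-\chi^2)\xi_1\big),$$
where $\tilde\chi$ cuts off between $d=2r$ and $d=4r$. Both arguments of $T$ are uniformly Lipschitz, and the second is supported in $\{r\leq d\leq4r\}$. By \eqref{stab} and \eqref{shell}, this value of $T$ is $O(\epsilon_B)$. The contribution of $\supp\eta$ is $M(\eta^2\ba^F)+T(\eta^2tw_2,\eta^2tw_1)$, and
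$$T(\eta^2tw_2,\eta^2tw_1)=\tfrac12M\big(\eta^4t^2(w_2\,dw_1-w_1\,dw_2)\big)=O(\sqrt B\,h^2/r)=o(1).$$

We turn to the second term of \eqref{decomp}. On $\{d\leq r\}$ we have $\Phi=P$. On $\mathcal F$,
$$|\nabla\Phi_1|^2+|\nabla\Phi_2|^2=p^{-2}+o(1)\leq\tfrac{16}{15}+o(1).$$
Hence, by \eqref{stab}, \eqref{retr} and \eqref{mass},
$$|T(\Phi_1,\Phi_2)|\leq\tfrac12\big(\tfrac{21}{20}\big)^2\|\chi u\|^2+\tfrac8{15}\|\eta u\|^2+o(1).$$
With Lemma \ref{L:edge} and \eqref{face} we obtain
$$m\geq(\cE-0.552)\|\chi u\|^2+(0.56-0.534)\|\eta u\|^2-o(1).$$
Both coefficients exceed $\frac1{40}$, and $\|\chi u\|^2+\|\eta u\|^2\to1$ by \eqref{mass}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}
We have obtained the following lower bounds for $\liminf\lambda'_+$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Range & Lower bound & Source\\ \hline
$0<\cE<\frac5{12}$ & $\big(1-\frac1{2\Theta_0}\big)\cE\geq0.15\,\cE$ & Theorem \ref{T:osc}(b)\\
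$\frac5{12}\leq\cE<\Theta_0$ & $\cE-\frac12(1-\cE^2)\geq\frac1{288}$ & Theorem \ref{T:osc}(a)\\
$\Theta_0\leq\cE\leq0.615$ & $\frac1{40}$ & Proposition \ref{P:mid}\\
$0.615<\cE<1$ & $2\cE-\sqrt{3/2}\geq\frac1{200}$ & Proposition \ref{P:bochner} and \eqref{asymp}
\end{tabular}
\end{center}
Each of them is at least $\cE/200$ on its range. A continuous function with positive right derivative is strictly increasing, so the theorem is proved.\qed

\section{The third critical field}\label{S:GL}

We prove Theorem \ref{T:GL}. The passage to the nonlinear problem follows the strategy of \cite{FH09}, in a form that needs no elliptic regularity near the edges.

The function $\lambda$ is continuous, bounded on $[0,B_0]$, and increases strictly to $+\infty$ on $[B_0,+\infty)$. So for large $\kappa$ the solution $H_{C_3}(\kappa)$ exists and is unique, and $\lambda(\kappa H)<\kappa^2$ exactly when $H<H_{C_3}(\kappa)$. Its expansion follows from \eqref{asymp}. If $\lambda(\kappa H)<\kappa^2$, then $\mathcal G(\epsilon u,0)<0$ for small $\epsilon>0$, so minimizers have $\psi\neq0$.

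Let now $B:=\kappa H$ satisfy $\lambda(B)\geq\kappa^2$, and suppose that $(\psi,\ba)$ is a critical point with $\psi\neq0$. Write $Q:=Q_{B\bA+\ba}$. Testing the two equations with $\psi$ and $\ba$ gives
\begin{equation}\label{crit}
Q(\psi)+\kappa^2\|\psi\|_4^4=\kappa^2\|\psi\|_2^2,\qquad\|\nabla\ba\|_2^2\leq\kappa\|\psi\|_2\|\ba\psi\|_2 .
\end{equation}
By Sobolev's inequality, $\|\ba\psi\|_2\leq C\|\nabla\ba\|_2\|\psi\|_3$. Hence $\|\nabla\ba\|_2\leq C\kappa\|\psi\|_2\|\psi\|_3$. The first relation of \eqref{crit} gives $\|\psi\|_4\leq|\Omega|^{1/4}$, so in particular $\|\nabla\ba\|_2\leq C\kappa$.

Since $\lambda(B)\geq\kappa^2$, we have $\kappa\|\psi\|_2\leq Q(\psi)^{1/2}+\|\ba\psi\|_2$. Therefore
$$\kappa^2\|\psi\|_4^4=\kappa^2\|\psi\|_2^2-Q(\psi)\leq2\kappa\|\psi\|_2\|\ba\psi\|_2\leq C\kappa^2\|\psi\|_2^2\|\psi\|_3^2 .$$
With $\|\psi\|_3^3\leq\|\psi\|_2\|\psi\|_4^2$, this yields
\begin{equation}\label{spread}
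\|\psi\|_4\leq C\|\psi\|_2 .
\end{equation}

On the other hand, $\psi$ concentrates near the boundary. Test its equation with $t^2\psi$, and use the bound $Q(v)\geq\int(B+e_3\cdot\curl\ba)|v|^2$, valid for $v\in H_0^1(\Omega)$:
$$B\|t\psi\|_2^2-\|\nabla\ba\|_2\|t\psi\|_4^2\leq Q(t\psi)\leq\kappa^2\|t\psi\|_2^2+\|\psi\|_2^2 .$$
As $\cE<1$, \eqref{asymp} gives $B-\kappa^2\geq c\kappa^2$ for large $\kappa$. With \eqref{spread} we get $\|t\psi\|_2^2\leq C\kappa^{-1}\|\psi\|_2^2$. For every $\delta>0$ it follows that
$$\|\psi\|_2^2\leq|\{t<\delta\}|^{1/2}\|\psi\|_4^2+\delta^{-2}\|t\psi\|_2^2\leq C\big(\delta^{1/2}+\delta^{-2}\kappa^{-1}\big)\|\psi\|_2^2 ,$$
where $C$ depends only on $\Omega$. Taking $\delta=\kappa^{-2/5}$ gives a contradiction for large $\kappa$.\qed

\end{document}
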